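\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Prot}{\operatorname{Prot}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\ab}{\mathrm{ab}}

\title{A complete bordism invariant of colored links and the classification of topologically protected vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every group $G$, we classify $G$-colored links up to reconnections and strand crossings by their set of colors and one bordism class. We deduce that a finite group supports a topologically protected link if and only if it is non-Abelian, and we determine when the classification is finite. We extend the classification of tricolored links to transpositions in every symmetric group, and we compute the classification explicitly for all finite subgroups of $\SU(2)$ and all sets of colors. This includes the open case of tetrahedral order.
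\end{abstract}

\section{Introduction}

A line defect in an ordered medium carries a charge in the fundamental group $G$ of the order parameter space \cite{Mer}. A configuration of closed defects is recorded by a \emph{$G$-colored link}, that is, a link $\Lc$ with a homomorphism $\psi\colon\pi_1(S^3\setminus\Lc)\to G$. Two strands may reconnect when their colors agree, and they may pass through each other when their colors commute. A link that these \emph{topologically allowed local surgeries} cannot reduce to unlinked simple loops is \emph{topologically protected}. The finite subgroups of $\SU(2)$ are of particular interest, since they arise whenever rotational symmetry is broken to a finite group.

So far, links have been classified up to these surgeries for only a few groups. Annala, Zamora-Zamora and M\"ott\"onen treated the quaternion group $Q_8$ \cite{AZM}. Annala, Rajam\"aki and M\"ott\"onen used equivariant bordism to prove that a link colored by the transpositions of $\Sigma_3$ either decays or is equivalent to exactly one of the two trefoils \cite{ARM}. For the binary tetrahedral group $T^*$, they found partial invariants and left the classification open \cite{RAM}. Recently, Zahedigolpayegani and Annala organized the problem by means of the \emph{protection group} $\Prot(S)$ of a set of colors $S$ \cite{ZA}. They computed it when $S$ is a whole dihedral group of degree not divisible by four, or a whole dicyclic group of odd degree.

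Here, we give a complete invariant for every group (Theorem~\ref{thm:complete}). For finite groups we prove that protected links exist exactly in the non-Abelian case (Theorem~\ref{thm:exist}), and we find the rank of every protection group (Theorem~\ref{thm:rank}). Unlike in the examples above, the classification can be infinite. The group $\Z_3$ of \cite{ARM} persists for the transpositions of $\Sigma_n$, $n\ge3$, and for the reflections of the Weyl groups of types $D$ and $E$ (Theorem~\ref{thm:ADE}). Finally, we compute $\Prot(S)$ for every set of colors in every finite subgroup of $\SU(2)$ (Theorem~\ref{thm:SU2}). When all colors are allowed, the new values are
\begin{align*}
\Prot(\Dic_n)&\cong\Z_4\oplus\Z_2^{\,n-2}\quad(n\text{ even}), &\Prot(T^*)&\cong\Z_4\oplus\Z_2^{4},\\
\Prot(O^*)&\cong\Z_4\oplus\Z_2^{8}, &\Prot(I^*)&\cong\Z_4\oplus\Z_2^{14}.
\end{align*}

The invariant, constructed in Section~\ref{sec:inv}, adapts known ideas to unoriented links with strand crossings. Classifying spaces for branched covers are due to Brand \cite{Bra}, and framed versions for $G$-covers appear in \cite{EVW,Sam}. Oriented quandle-colored links, without strand crossings, are classified up to cobordism by means of the rack space \cite{FRS}. For finite connected quandles, Nosaka expressed the resulting group through group homology and longitudes, away from the primes dividing the type of the quandle, and computed many examples \cite{Nos1,Nos2}. The two entries of Theorem~\ref{thm:SU2} with a single orientable type of color, $\Z_n$ for $\Dic_n$ and $\Z_8\oplus\Z_2$ for $T^*$, are in substance known from that work.

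\subsubsection*{Conventions}
Links are smooth and lie in $\R^3\subset S^3$, with basepoint at infinity. We distinguish conjugate colorings; to recover the convention of \cite{ARM}, identify invariants that are conjugate under $G$. We write $\uplus$ for split union, $C_n$ or $\Z_n$ for a cyclic group, and $\Z^w$ for the integers twisted by a sign character $w$. Homology is integral unless stated otherwise.

We use two standard results repeatedly. By Whitehead \cite{Whi}, if $Y$ is simply connected, then $\pi_3Y\to H_3(Y)$ is onto, and its kernel is generated by the composites $\alpha\circ\eta$ of classes $\alpha\in\pi_2Y$ with the Hopf map. This kernel is a quotient of the universal quadratic group of $\pi_2Y$, which is $\Z_4$ if $\pi_2Y=\Z_2$. These statements are compatible with localization. By Puppe \cite{Pup}, homotopy fibers over a fixed base commute with homotopy pushouts, and a map of pushout diagrams with homotopy cartesian squares induces a map of homotopy pushouts with the same homotopy fiber.

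\section{A complete bordism invariant of colored links}\label{sec:inv}

In this section $G$ is any discrete group. A \emph{reconnection} is a band surgery such that the coloring extends over the complement of the saddle cobordism. A \emph{strand crossing} is a crossing change between strands with commuting colors. Together with isotopy, they generate \emph{topological equivalence}.

\begin{defn}
A \emph{color set} is a subset $S\subset G$ closed under inversion and under conjugation by $\langle S\rangle$. Its orbits under these operations are its \emph{types}. It is \emph{finitely generated} if it is the smallest color set containing some finite subset. The \emph{color set of a colored link} consists of the images of all its meridians, and the link is \emph{$S$-colored} if these lie in $S$. Following \cite{ZA}, $\Prot(S)$ is the group, under $\uplus$, of $S$-colored links modulo topological equivalence and the addition or removal of split simple loops.
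\end{defn}

The color set of a link is finitely generated. It is conserved in local surgeries, because every meridian can be represented outside the ball in which the surgery takes place. A component whose color is central in $\langle S\rangle$ can be pulled away and unknotted, and erasing all such components respects the surgeries. Hence \emph{deleting central colors from $S$ does not change $\Prot(S)$}. In particular, $\Prot(S)=0$ if $\langle S\rangle$ is Abelian.

We will use the associated group \cite{KO}
\[
\Gamma(S)=\langle e_s\ (s\in S)\mid e_se_te_s^{-1}=e_{sts^{-1}},\ e_{s^{-1}}=e_s^{-1}\rangle ,
\]
a central extension of $\langle S\rangle$. We identify $S$ with the color set $\{e_s\}\subset\Gamma(S)$. This changes neither the colored diagrams nor the allowed surgeries.

\begin{cons}
Let $S$ be closed under inversion and under conjugation by $G$. For $s\in S$, put
\[
N_s=\{(g,\epsilon)\in G\times\{\pm1\}: gsg^{-1}=s^\epsilon\},\qquad
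K_s=(\R\rtimes N_s)/\langle(1,s^{-1},1)\rangle ,
\]
where $N_s$ acts on $\R$ by $w(g,\epsilon)=\epsilon$. The element $(y,g,\epsilon)$ acts on $\R/\Z$ by $x\mapsto y+\epsilon x$. This action of $K_s$ is transitive with stabilizer $N_s$, so it defines a plane bundle $\xi_s$ over $BK_s$ with circle bundle $BN_s$. Let $X(G,S)$ be the homotopy pushout of
\[
BG\longleftarrow\coprod_s BN_s\longrightarrow\coprod_s BK_s ,
\]
where $s$ runs through $S$ up to conjugation and inversion. Thus $X(G,S)$ is $BG$ with the disk bundles of the $\xi_s$ attached.
\end{cons}

\begin{lem}\label{lem:PT}
Let $X=X(G,S)$.
\begin{enumerate}
\item Homotopy classes of maps from a compact manifold $M$ to $X$ correspond to codimension-two submanifolds, with a principal $G$-bundle on the complement whose meridional monodromies lie in $S$, up to cobordism in $M\times[0,1]$. The same holds for based and relative maps.
\item We have $\pi_1X=G/\langle S\rangle$ and $\pi_2(X,BG)=\Gamma(S)$, with boundary map $e_s\mapsto s$.
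\item The group $\pi_3X$ consists of $S$-colored links modulo isotopy, reconnections, and split simple loops.
\end{enumerate}
\end{lem}

\begin{proof}
The $G$-bundle over $\R/\Z$ with monodromy $s$ is $(\R\times G)/\big((x+1,h)\sim(x,sh)\big)$. Its automorphisms covering isometries of the circle are the maps $[x,h]\mapsto[y+\epsilon x,gh]$, and they form the group $K_s$. So $BK_s$ classifies plane bundles together with a $G$-bundle of fiberwise monodromy $s^{\pm1}$ on the circle bundle. The Pontryagin--Thom construction now gives (1): map a tubular neighborhood to the disk bundles and its complement to $BG$; conversely, make a map transverse to the zero sections.

Van Kampen's theorem gives $\pi_1X$. By (1), $\pi_2(X,BG)$ consists of colored finite subsets of a disk, read as words in $S$, modulo colored tangles. The Wirtinger relations show that the coloring of a tangle lifts to $\Gamma(S)$, so the product of the word in $\Gamma(S)$ is an invariant. Conversely, a crossing and a cap realize the two defining relations. This proves (2).

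For (3), decompose a surface in $\R^3\times[0,1]$ into isotopies, saddles, births and deaths.
\end{proof}

By (2), the space $X(S):=X(\Gamma(S),S)$ is $2$-connected. Note also that conjugation by $\langle S\rangle$ acts trivially on the group in (3), since it acts through $\pi_1X$.

\begin{defn}
The group $H_3(X(S))=\Omega_3^{\mathrm{SO}}(X(S))$ is the bordism group of closed oriented three-manifolds containing a $\Gamma(S)$-colored link with colors in $S$. Let $\Hopf(S)$ be the subgroup generated by the colored Hopf links in $S^3$. The \emph{refined bordism invariant} of an $S$-colored link is
\[
\beta_S(\Lc,\psi)=[S^3,\Lc,\psi]\in H_3(X(S))/\Hopf(S).
\]
\end{defn}

For finite $G$, taking branched $G$-covers sends the class of a link in $H_3(X(S))$ to the invariant of \cite{ARM}. The Thom isomorphism relates $H_3(X(S))$ to group homology. With $N_s$ and $K_s$ formed in $\Gamma=\Gamma(S)$, there is an exact sequence
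\begin{equation}\label{eq:exact}
\bigoplus_sH_2(BK_s;\Z^w)\to H_3(\Gamma)\to H_3(X(S))\to\bigoplus_sH_1(N_s/\langle s\rangle;\Z^w)\to H_2(\Gamma)\to0 .
\end{equation}

\begin{thm}\label{thm:complete}
Let $G$ be any group.
\begin{enumerate}
\item For every color set $S$, the map $\beta_S\colon\Prot(S)\to H_3(X(S))/\Hopf(S)$ is an isomorphism.
\item Two $G$-colored links are topologically equivalent if and only if they have the same color set $S$ and the same invariant $\beta_S$.
\item If $S$ is finitely generated, each value of $\beta_S$ is taken by a link with color set $S$. If $S$ also has a single type, the link can be chosen to be a knot.
\end{enumerate}
\end{thm}

\begin{proof}
A colored Hopf link has commuting colors, so one strand crossing unlinks it. Conversely, place a small Hopf link with the appropriate colors next to a crossing of commuting strands, and reconnect its components with the two strands. This inserts a clasp and so changes the crossing. Hence $\Prot(S)$ is the quotient of $\pi_3X(S)$ by the Hopf links, and (1) follows from the Hurewicz theorem.

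The conditions in (2) are necessary. For the converse, suppose that $s$ belongs to the color set of a link. Drag a finger of the link along the path of a meridian of color $s$, and pinch off its tip by a reconnection. This creates a split simple loop of color $s$. The reverse process absorbs such a loop.

Now let $\Lc,\Lc'$ have color set $S$ and equal invariants, and let $\mathcal U$ be a distant unlink with color set $S$. Then $\Lc$ is equivalent to $\Lc\uplus\mathcal U$, and $\Lc'$ to $\Lc'\uplus\mathcal U$. By (1), a sequence of isotopies, surgeries, births and deaths leads from $\Lc$ to $\Lc'$. Carry it out next to $\mathcal U$, using $\mathcal U$ to create and absorb the loops. This proves (2).

For (3), add $\mathcal U$ to any representative. If $S$ has a single type, any two components then have meridians of the same color. Drag fingers along their paths and reconnect them to merge the components.
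\end{proof}

\section{Topologically protected colorings by finite groups}

Call the type of $s\in S$ \emph{orientable} if $s$ is not conjugate to $s^{-1}$ in $\langle S\rangle$. Choosing one of its two conjugacy classes then orients every strand of that type. The sublinks of two distinct types have a total linking number, which lies in $\Z$ if both types are orientable and in $\Z_2$ otherwise. It is conserved in reconnections. Call two types \emph{independent} if no element of one commutes with an element of the other. Their linking number is then conserved in strand crossings too.

\begin{thm}\label{thm:exist}
A finite group $G$ supports a topologically protected link if and only if it is non-Abelian. If its Sylow $2$-subgroups are not normal, it supports a topologically protected knot.
\end{thm}

\begin{proof}
Suppose first that some $t\in G$ inverts an element $c$ of odd prime order $p$. In a nontrivial Fox $p$-coloring of the $(2,p)$ torus knot, replace each color $x$ by $c^xt$. The resulting knot is protected. Indeed, homomorphisms preserve allowed surgeries, so we may pass to the dihedral group $\langle c,t\rangle/\langle t^2\rangle$. There, commuting reflections are equal, so strand crossings are composites of reconnections. The $C_p$-cover of the double branched cover defines a class in $H_3(C_p)$ that is conserved in reconnections and vanishes on unlinks. For this knot it is the generator $[L(p,1)]$; see \cite[Sections 2 and 4]{ARM}.

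Let $O_2(G)$ be the largest normal $2$-subgroup. If it is not a Sylow subgroup, then $G/O_2(G)$ contains an involution. By Baer's theorem \cite[Theorem 2.13]{Isa}, this involution inverts an element of odd prime order $p$. Apply the Frattini argument to a Sylow $p$-subgroup of the preimage of the resulting dihedral group. This gives elements $c,t\in G$ as above and proves the second claim.

Abelian groups support no protected links. For the converse, we may assume that $G$ is non-Abelian and all its proper subgroups are Abelian. By Miller and Moreno \cite{MM}, either $G$ is a $p$-group of class two, or $G=P\rtimes\langle t\rangle$, where $P$ is an elementary Abelian $p$-group on which $t$ acts irreducibly as an automorphism of prime order $q\ne p$. The case $q=2$ was treated above.

In the other cases, we use the closure of a full twist braid. Any sequence of elements with central product colors it, and any two of its components have linking number $\pm1$. If $G$ has class two, take the sequence $(a,b,(ab)^{-1})$ with $ab\ne ba$. Conjugation only multiplies elements by central ones, so the three types are pairwise independent, and their linking numbers are odd. If $q$ is odd, take $1\ne v\in P$ and the sequence $(v,v^{-1}t,t,\dots,t)$ of length $q+1$, with central product $t^q$. The coset $Pt$ is one conjugacy class, and its elements centralize no nontrivial element of $P$. So the types of $v$ and $t$ are independent, and their linking number is odd.
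\end{proof}

\begin{thm}\label{thm:rank}
Let $S$ generate a group of finite order $n$, and let $r$ be the number of unordered pairs of independent orientable types. Then $\Prot(S)$ is finitely generated, and the linking numbers induce an isomorphism
\[
\Prot(S)[1/n]\cong\Z[1/n]^r .
\]
Consequently, a finite group $G$ has finitely many equivalence classes of colored links if and only if the following holds for all $s,t\in G$: within $\langle s,t\rangle$, either $s$ or $t$ is conjugate to its inverse, or $s$ commutes with a conjugate of $t$.
\end{thm}

\begin{proof}
We may assume $1\notin S$, so that non-orientable types occur only for even $n$. The space $X=X(\langle S\rangle,S)$ is simply connected with finitely generated homology groups, so $\pi_3X$ is finitely generated.

Collapse $B\langle S\rangle$ and classify the bundles $\xi_s$. This gives a map $X\to\bigvee_sM_s$, where $M_s$ is the Thom space $M\mathrm{SO}(2)$ for an orientable type and $M\mathrm O(2)$ otherwise. The kernel of $K_s\to\mathrm O(2)$ is the centralizer of $s$, whose order divides $n$. After inverting $n$, the map is therefore an isomorphism on homology, and hence on $\pi_3$.

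Links bound Seifert surfaces, so $\pi_3M_s=0$, while $\pi_2M_s$ is $\Z$ or $\Z_2$, respectively. Thus $\pi_3$ of the wedge is the sum of the groups $\pi_2M_s\otimes\pi_2M_t$ over pairs of distinct types, with the linking numbers as coordinates. The Hopf links kill exactly the summands of the pairs that are not independent. This proves the formula.

The last claim follows from Theorem~\ref{thm:complete}. Indeed, if $s$ and $t$ have independent orientable types in some color set, they do so in the color set they generate.
\end{proof}

For example, every non-Abelian group of odd order has infinitely many classes, since the independent types in the proof of Theorem~\ref{thm:exist} are then orientable.

\begin{thm}\label{thm:ADE}
Let $S$ be the set of reflections of an irreducible Weyl group $W$ of type $A$, $D$ or $E$ and of rank at least two; for instance, the transpositions of $\Sigma_n$, $n\ge3$. Then $\Prot(S)\cong\Z_3$, generated by a tricolored trefoil.
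\end{thm}

\begin{proof}
At first we allow $W$ to be a product of groups of these types. The Coxeter relations follow from the relations of $\Gamma(S)$, so $\Gamma(S)=W$. The same holds for each parabolic subgroup $W_J$ with its reflections $S_J=S\cap W_J$. For a $W$-complex $Z$, let $X[Z]$ be the homotopy pushout of the Borel constructions
\[
Z_{hW}\longleftarrow\coprod_s(Z^s)_{hN_s}\longrightarrow\coprod_s(Z^s)_{hK_s},
\]
where $Z^s$ is the fixed set of $s$. Then $X[\mathrm{pt}]=X(S)$ and $X[W/W_J]\simeq X(S_J)$. The construction respects equivariant cell attachments and products with spaces on which $W$ acts trivially.

Let $D$ be the unit disk of the reflection representation, and suppose that $d=\dim D\ge3$. The quotient $\partial D/W$ is a simplex. Over its open faces, the fibers of $X[\partial D]$ are the $2$-connected spaces $X(S_J)$ with $W_J\ne W$. The spectral sequence of the face filtration shows that $H_3(X[\partial D])$ is generated by the images of the groups $H_3(X(S_J))$.

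We claim that $H_3(X[D],X[\partial D])=0$. The relative cells outside $(D,\partial D)_{hW}$ have dimension at least $(d-1)+2\ge4$. So the group vanishes for $d\ge4$, and for $d=3$ it is generated by the class of a fiber $(D,\partial D)$. That class comes from the corresponding pair for the subgroup $\langle s\rangle$ generated by one reflection. For this subgroup $(D,\partial D)=(D^2,\partial D^2)\times([-1,1],\{\pm1\})$, so the third homology of that pair is $H_1(X(\{s\}),\mathrm{pt})=0$. This proves the claim.

By induction, $\Prot(S)$ is generated by links colored in parabolic subgroups of rank at most two. These are Abelian or isomorphic to $\Sigma_3$, and for $\Sigma_3$ the protection group is $\Z_3$, generated by the trefoil \cite{ARM}. The copies of $\Sigma_3$ belonging to adjacent edges of the Dynkin diagram are conjugate in a copy of $\Sigma_4$. For irreducible $W$, it follows that $\Prot(S)$ is a quotient of $\Z_3$.

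It remains to show that $\Prot(S)\ne0$. Let $C$ be the group of elements of determinant one that centralize $s$. Then $N_s\cong C_2^2\times C$ and $K_s\cong\mathrm O(2)\times C$. Hence $BN_s\to BK_s$ is a $\Z[1/2]$-homology isomorphism in degrees at most three, and $H_3(X(S))[1/2]\cong H_3(W)[1/2]$. This group is nonzero, because the first Pontryagin class of the reflection representation restricts nontrivially to $C_3\subset\Sigma_3$. Finally, a Hopf link colored by involutions is its own mirror image, so $2\Hopf(S)=0$.
\end{proof}

\section{Classification for the finite subgroups of $\SU(2)$}

By Section~\ref{sec:inv}, it suffices to consider a color set $S$ that avoids $\pm1$ and generates a finite non-Abelian group $G\subset\SU(2)$. Thus $G$ is a binary polyhedral group $T^*,O^*,I^*$, or a dicyclic group $\Dic_n=\langle a,j\rangle$ with $a=e^{\pi i/n}$ and $n\ge2$. Every finite subgroup of $\SU(2)$ acts freely on $S^3$. Its $H_2$ therefore vanishes, its $H_3$ is cyclic of the order of the group, and inclusions of such groups are injective on $H_3$.

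The centralizer of a noncentral element of $G$ is a maximal cyclic subgroup $A$. Either its normalizer $N_A$ equals $A$, or $[N_A:A]=2$ and every $g\in N_A\setminus A$ inverts $A$ and satisfies $g^2=-1$. Let $w\colon N_A\to\{\pm1\}$ have kernel $A$. From now on, $A$ runs through the following representatives of the conjugacy classes, listed as inclusions $A\subset N_A$.
\[
\begin{array}{l|lll}
\Dic_n,\ n\text{ odd}&A_0=\langle a\rangle\subset G&A_1=\langle j\rangle\subset C_4&\\
\Dic_n,\ n\text{ even}&A_0=\langle a\rangle\subset G&A_1=\langle j\rangle\subset Q_8&A_1'=\langle aj\rangle\subset Q_8\\
T^*&A_2=C_4\subset Q_8&A_3=C_6\subset C_6&\\
O^*&A_2=C_4\subset Q_8&A_3=C_6\subset\Dic_3&A_4=C_8\subset\Dic_4\\
I^*&A_2=C_4\subset Q_8&A_3=C_6\subset\Dic_3&A_5=C_{10}\subset\Dic_5
\end{array}
\]
The types of $S$ correspond to the pairs $\{s,s^{-1}\}$ in the sets $S\cap A$. Put $m_r=|S\cap A_r|/2$. We first build the strand crossings into the classifying space.

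\begin{cons}
Let $\phi$ be a family of homomorphisms $\phi_A\colon\Lambda_A\to A$ from lattices on which $N_A$ acts by $w$. Define the compact Lie groups
\[
K_A=\big((\Lambda_A\otimes\R)\rtimes N_A\big)/\{(\lambda,\phi_A(\lambda)^{-1}):\lambda\in\Lambda_A\},
\]
and let $Y=Y(\phi)$ be the homotopy pushout of $BG\leftarrow\coprod BN_A\to\coprod BK_A$.
\end{cons}

The homotopy fiber of $BN_A\to BK_A$ is the torus $(\Lambda_A\otimes\R)/\Lambda_A$. Hence $\pi_2(BK_A,BN_A)=\Lambda_A$ and $V:=H_2(Y,BG)=\bigoplus V_A$, where $V_A=\Lambda_A$ if $N_A=A$ and $V_A=\Lambda_A/2$ otherwise. If $Y$ is simply connected, then $\pi_2Y=\ker(V\to G^{\ab})$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
H_3(Y)=\operatorname{coker}\Big(\bigoplus H_3(N_A)\to H_3(G)\oplus\bigoplus H_3(BK_A)\Big),
\end{equation}
where the terms with $\Lambda_A=0$ may be omitted.

\begin{lem}\label{lem:Y}
\begin{enumerate}
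\item If $\Lambda_A=\Gamma(S\cap A)$ and $\phi_A(e_s)=s$, then $\Prot(S)\cong\pi_3Y(\phi)$.
\item The group $\pi_3Y(\phi)$ depends only on the maps $\Lambda_A\to A/\{\pm1\}$.
\item If $\phi'_A(\lambda)=\phi_A(b_A\lambda)$ for odd integers $b_A$, there is a $2$-local homology equivalence $Y(\phi')\to Y(\phi)$ that is the identity on $BG$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in S\cap A$ we have $N_s=N_A$. So $X(G,S)$ is obtained from $BG$ by attaching the spaces $X_A=X(N_A,S\cap A)$ along the $BN_A$. The inclusions $K_s\subset K_A$ give a map $X_A\to BK_A$. By Lemma~\ref{lem:PT}(2) it is an isomorphism on $\pi_1$ and $\pi_2$, and $\pi_3BK_A=0$. Hence $BK_A$ is obtained from $X_A$ by attaching $4$-cells that kill $\pi_3X_A$, and cells of higher dimension. It follows that $\pi_3Y$ is the quotient of $\pi_3X(G,S)$ by the links colored within a single $A$. These links vanish in $\Prot(S)$, and up to conjugation they include all Hopf links. This proves (1).

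For (2), divide $G$, $N_A$ and $K_A$ by $\{\pm1\}$. The new pushout depends only on the maps $\Lambda_A\to A/\{\pm1\}$. By Puppe's theorem, the map from $Y$ to it has homotopy fiber $BC_2$, so it is an isomorphism on $\pi_3$.

For (3), the maps $(x,g)\mapsto(b_Ax,g)$ induce surjections $K'_A\to K_A$ with finite kernels of odd order.
\end{proof}

For $G=T^*$ or $I^*$, we will also allow a cone on $BC_3$ to be attached to $BG\subset Y$. Since $C_3$ normally generates $G$, this makes $Y$ simply connected. It adds a summand $\Z_3$ to $V=H_2(Y,BG)$ and leaves the $2$-local homology unchanged.

We need one formula from group homology. If $w\colon\Pi\to\{\pm1\}$ has Abelian kernel $\Pi_0$, then
\begin{equation}\label{eq:H1}
H_1(\Pi;\Z^w)=\Pi_0/\langle g^2:g\in\Pi\setminus\Pi_0\rangle .
\end{equation}
Indeed, for nontrivial $w$, the sequence $0\to\Z\to\Z[\Pi/\Pi_0]\to\Z^w\to0$ identifies the left side with the cokernel of the transfer. The elements $g\notin\Pi_0$ generate $\Pi$ and transfer to $g^2$.

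\begin{lem}\label{lem:null}
Suppose that $Y$ is simply connected. Let $Y^+$ be obtained by adding to $\Lambda_A$ a \emph{null vector}, that is, a basis vector that $\phi_A$ sends to $1$. Then $\pi_3Y^+\cong\pi_3Y\oplus E_A$. Here $E_A$ is the quotient of $A\times_{G^{\ab}}V$ by the elements $(\phi_A(\lambda),[\lambda])$ for $\lambda\in\Lambda_A$, and the elements $(-1,2v)$ for $(g,v)\in N_A\times_{G^{\ab}}V$ with $g\notin A$.
\end{lem}

\begin{proof}
We have $K_A^+=\U(1)\rtimes K_A$, so $BK_A^+\to BK_A$ is a $\mathbb{CP}^\infty$-fibration with a section. Thus $Y^+=Y\cup_{BK_A}BK_A^+$ retracts to $Y$, and $\pi_3Y^+=\pi_3Y\oplus\pi_3\Phi$, where $\Phi$ is the homotopy fiber of the retraction.

Let $F$ be the homotopy fiber of $BK_A\to Y$; it is connected. By Puppe's theorem, $\Phi$ is the induced $\mathbb{CP}^\infty$-fibration over $F$ with its section collapsed. So $\Phi$ is simply connected, $H_2(\Phi)=H_0(F;\Z^w)$, and $H_3(\Phi)=H_1(F;\Z^w)$. Every class in $\pi_2\Phi$ comes from $\mathbb{CP}^\infty$, where its composite with $\eta$ vanishes. Hence $\pi_3\Phi=H_1(\pi_1F;\Z^w)$.

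The group $\pi_2(Y,BG)$ is a central extension of $G$. Its Abelianization is $V$, by the relative Hurewicz theorem. Since $H_2(G)=0$, the five-term sequence identifies it with $G\times_{G^{\ab}}V$. Therefore $\pi_2(Y,BN_A)=N_A\times_{G^{\ab}}V$. The sequence of the triple $(Y,BK_A,BN_A)$ shows that $\pi_1F=\pi_2(Y,BK_A)$ is the quotient of this group by the image of $\Lambda_A$. Now apply \eqref{eq:H1}.
\end{proof}

Note that adding a null vector to $\Lambda_A$ does not change $E_A$ itself. In the next two lemmas, $N_A\ne A$, $\Lambda_A=\Z$ and $t=\phi_A(1)$. We choose coordinates with $A\subset\U(1)$ and write $\Pin=\U(1)\cup j\U(1)$.

\begin{lem}\label{lem:K}
Let $t=e^{2\pi i/d}$ with $4\mid d$, and let $\ell=[A:\langle t\rangle]$. Then
\[
K_A\cong\Pin\times_{C_2}(N_A/\langle t\rangle)\cong C_\ell\rtimes\Pin,\qquad H_3(BK_A)\cong\Z_\ell^2 .
\]
For $g\in N_A\setminus A$, the subgroup $\langle i,g\rangle\cong Q_8$ induces the zero map $H_3(Q_8)\to H_3(BK_A)$.
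\end{lem}

\begin{proof}
The first isomorphism is $(x,g)\mapsto(e^{2\pi ix/d}g,\,g\langle t\rangle)$, and $N_A/\langle t\rangle$ is dihedral of order $2\ell$. The space $B\Pin$ is an $\mathbb{RP}^2$-bundle over $\mathbb{HP}^\infty$, so it has a cell structure with $3$-skeleton $\mathbb{RP}^2$. In particular $H_3(B\Pin)=0$. This gives the last claim, because $\langle i,g\rangle$ lies in the copy of $\Pin$ generated by $g$ and the identity component.

The fibration $BC_\ell\to BK_A\to B\Pin$ has a section, and inversion acts trivially on $H_3(C_\ell)$. Its Serre spectral sequence gives
\[
0\to H_3(C_\ell)\to H_3(BK_A)\to H_2(\mathbb{RP}^2;\Z_\ell^w)\to0 ,
\]
with both ends $\Z_\ell$. The crossed homomorphism $K_A\to C_\ell$ defines $y\in H^1(BK_A;\Z_\ell^w)$. The product of $y$ with its Bockstein restricts to a generator of $H^3(C_\ell;\Z_\ell)$, so it splits the sequence.
\end{proof}

The extension problems for $\pi_3$ are solved by a generalization of the $Q$-invariant of \cite{AZM,RAM}.

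\begin{lem}\label{lem:Q}
Let $t$ have order four. Suppose that $Y$ is simply connected and that $\pi_2Y\to V_A=\Z_2$ is a $2$-local isomorphism. Then, $2$-locally,
\[
\pi_3Y\cong A\times_{A/\langle t\rangle}H_3(Y)
\]
for a surjection $H_3(Y)\to A/\langle t\rangle$. In particular, if $|A|=4\ell$ and $H_3(Y)\cong\Z_\ell^2$ at the prime $2$, then $\pi_3Y\cong\Z_{4\ell}\oplus\Z_\ell$ at the prime $2$.
\end{lem}

\begin{proof}
Collapse $Y$ onto the Thom space $M=BK_A/BN_A$ of $\xi_t$. We have $\pi_2M=V_A$, and $H_3(M)=A/\langle t\rangle$ by \eqref{eq:H1}. The map $H_3(Y)\to H_3(M)$ is onto because $H_2(G)=0$. We will lift the Hurewicz map of $M$ to a homomorphism $Q\colon\pi_3M\to A$.

An element of $\pi_3M$ is a cobordism class of links with an $N_A$-bundle on the boundary of a tubular neighborhood, with meridional monodromies $t^{\pm1}$. Orient and frame such a link. On each component, trivialize one fiber so that the meridian has monodromy $t$. The longitude then has a monodromy $h_\nu\in A$, which does not depend on this choice. Let $f$ be the sum of all entries of the linking matrix, and put
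\[
Q=t^{-f}\prod_\nu h_\nu .
\]
Adding a twist to a framing multiplies $h_\nu$ by $t$ and adds one to $f$. Reversing a component inverts its meridian and longitude, which conjugation by $N_A\setminus A$ undoes, and changes $f$ by a multiple of four. So $Q$ is independent of the choices. Births and deaths do not affect it.

For a saddle, choose a diagram in which the band is small and planar, and use the blackboard framing, so that $f$ is the writhe. If the number of components changes, orient the two links compatibly. Then $f$ is unchanged, and two longitudes on one side correspond to their product on the other.

Otherwise, contract the band to a point. The affected component becomes a union of two loops $\gamma,\delta$, traversed as $\gamma\delta$ before the saddle and as $\gamma\delta^{-1}$ after it. Both loops reverse the normal orientation of the cobordism, so their monodromies lie in $N_A\setminus A$ and have square $-1$. The longitude is therefore multiplied by $-1=t^2$. The projections of $\gamma$ and $\delta$ cross transversally at the band, so they meet in an odd number of crossings of the diagram. Exactly these crossings change sign, and $f$ changes by $2$ modulo $4$. Thus $Q$ is conserved.

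Modulo $\langle t\rangle$, the map $Q$ is the Hurewicz map. The composite of the generator of $\pi_2M$ with $\eta$ is an unknot whose $\pm1$-framed longitude has trivial monodromy, so it has $Q=t^{\mp1}$. By Whitehead's theorem, $Q$ maps the $2$-local kernel of $\pi_3Y\to H_3(Y)$ isomorphically onto $\langle t\rangle$. This gives the fiber product. The last claim follows because every surjection $\Z_\ell^2\to\Z_\ell$ splits.
\end{proof}

Together with Theorem~\ref{thm:complete}, the next result lists all equivalence classes of links colored by a finite subgroup of $\SU(2)$.

\begin{thm}\label{thm:SU2}
Let $S$ be a color set that avoids $\pm1$ and generates a finite non-Abelian group $G\subset\SU(2)$.
\begin{enumerate}
\item For $G=\Dic_n$, put $m=m_0$ and $k=[A_0:\langle-1,S\cap A_0\rangle]$. Then
\[
\Prot(S)\cong\begin{cases}
\Z_k^{m+1}&\text{if $S\setminus A_0$ is one type},\\
\Z_{k/2}\oplus\Z_k^{m}&\text{if it is two types and $n/k$ is odd},\\
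\Z_{4k}\oplus\Z_k\oplus\Z_{2k}^{m-1}&\text{if it is two types and $n/k$ is even}.
\end{cases}
\]
\item For $G=T^*$, the group $\Prot(S)$ is $\Z_8\oplus\Z_2^{m_3}$ if $m_2=0$, and $\Z_4\oplus\Z_2^{2m_3}$ if $m_2=1$.
\item For $G=O^*$, we have $\Prot(S)\cong B\oplus\Z_3$ if $m_3=0$, and $\Prot(S)\cong B\oplus\Z_2^{m_3(m_2+m_4-1)}$ if $m_3>0$, where
\[
B=\begin{cases}
0&\text{if }m_2=0,\\
\Z_2&\text{if }m_4=0,\\
\Z_8\oplus\Z_2&\text{if $S\cap A_4$ consists of the two elements of order four},\\
\Z_4\oplus\Z_2^{m_4-1}&\text{otherwise}.
\end{cases}
\]
\item For $G=I^*$, let $d$ be the product of those $r\in\{2,3,5\}$ with $m_r>0$. Then
\[
\Prot(S)\cong\Z_{120/d}\oplus\Z_2^{m_2m_3+m_2m_5+m_3m_5}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We compute the finitely generated group $\pi_3Y$ of Lemma~\ref{lem:Y}(1), first away from $2$ and then at $2$.

\emph{Away from $2$.} At most one $A$ satisfies $N_A=A$. If there is none, $\pi_2Y$ is a $2$-group. If there is one, the kernel of $A\to G^{\ab}$ is a $2$-group, so $\pi_2BK_A\to\pi_2Y$ is onto after inverting $2$. Since $\pi_3BK_A=0$, Whitehead's theorem gives $\pi_3Y[1/2]=H_3(Y)[1/2]$ in both cases.

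The identity component of $K_A$ is a torus. If $\Lambda_A\ne0$ and $A\ne A_0$, then $\pi_0K_A$ is a $2$-group, so $H_3(BK_A)[1/2]=0$. For the polyhedral groups, \eqref{eq:MV} therefore gives a cyclic group whose order is the odd part of $\gcd\{[G:N_A]:\Lambda_A\ne0\}$. The indices are $3,4$ for $T^*$, where $m_3>0$; they are $6,4,3$ for $O^*$ and $15,10,6$ for $I^*$.

For $\Dic_n$, \eqref{eq:MV} gives $H_3(BK_{A_0})[1/2]$. The group $K_{A_0}$ has a subgroup $\U(1)^m\times C$ of index two, with $C$ cyclic of order $k$ or $2k$, on which the other elements act by inversion. Inversion is trivial on
\[
H_3(B\U(1)^m\times BC)=H_3(C)\oplus\big(\Z^m\otimes H_1(C)\big),
\]
so we obtain $\Z_k^{m+1}[1/2]$. All these answers agree with the statement.

\emph{Reduction at $2$.} From now on, we localize homotopy and homology groups at $2$, and for $T^*$ and $I^*$ we attach the cone on $BC_3$. Let $P_A$ be the Sylow $2$-subgroup of $\langle-1,S\cap A\rangle$. If $|P_A|=2$, then parts (2) and (3) of Lemma~\ref{lem:Y} let us make all basis vectors of $\Lambda_A$ null. If $|P_A|\ge4$, a change of basis and part (3) let us send one basis vector to any chosen generator $t_A$ of $P_A$ and make the others null.

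Let $Y_0$ be the space obtained by omitting the null vectors, and call $A$ \emph{active} if $|P_A|\ge4$. For $\Dic_n$ and $O^*$ the elements $t_A$ normally generate $G$. So all spaces involved are simply connected, and the homology equivalences above preserve $\pi_3$. It remains to compute $\pi_3Y_0$ and to restore the null vectors by Lemma~\ref{lem:null}. By Lemma~\ref{lem:K}, $H_3(BK_A)=0$ whenever $N_A\ne A$ and $t_A$ generates $A$.

\emph{Dicyclic groups with one type outside $A_0$.} After an automorphism, that type meets $A_1$. The number $k$ is odd, so we must obtain zero. If $n$ is odd, only $A_1$ is active, and $BA_1\to BG$ is a $2$-local homology equivalence. Hence $\pi_3Y_0=\pi_3B\U(1)=0$. The group $E_{A_0}$ is a quotient of $(A_0\times_{C_4}\Z)/\langle(-1,2)\rangle\cong\Z_n$, so it has odd order. If $n$ is even, then $A_0$ and $A_1$ are active, $\langle t_{A_0}\rangle$ has odd index in $A_0$, and $V\cong G^{\ab}$. So $\pi_3Y_0=H_3(Y_0)$, which vanishes at $2$ by \eqref{eq:MV} and Lemma~\ref{lem:K}. So does $E_{A_0}=A_0/\langle t_{A_0}\rangle$.

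\emph{Dicyclic groups with two types outside $A_0$.} Here $n$ is even, and $V_{A_1}\oplus V_{A_1'}\cong G^{\ab}$. If $n/k$ is odd, $A_0$ is not active. Then $\pi_2Y_0=0$, $\pi_3Y_0=H_3(Y_0)=\Z_{n/2}$, and $E_{A_0}=A_0/\{\pm1\}=\Z_n$. At $2$, this gives $\Z_{k/2}\oplus\Z_k^m$.

If $n/k$ is even, $A_0$ is active. Put $t=t_{A_0}$ and $\ell=[A_0:\langle t\rangle]$, an odd multiple of $k$. We have $A_0\times_{G^{\ab}}V\cong A_0\times\Z_2$, so $E_{A_0}\cong A_0/\langle t^2\rangle=\Z_{2\ell}$. In the fiber product of Lemma~\ref{lem:K}, the subgroups $N_{A_1}$ and $N_{A_1'}$ are conjugate under $\U(1)$ to $\langle(i,1),(j,\bar\jmath)\rangle$ and $\langle(i,1),(j,\bar a\bar\jmath)\rangle$, where bars denote images in the dihedral factor. Since $N_{A_0}=G$, the homotopy type of $Y_0$ therefore depends only on $\ell$. To compute $\pi_3Y_0$ we may thus assume $n=2\ell$ and $t=i$. Then $\pi_2Y_0\cong V_{A_0}$, and $H_3(Y_0)=\Z_\ell^2$ by \eqref{eq:MV} and Lemma~\ref{lem:K}. Lemma~\ref{lem:Q} gives $\pi_3Y_0=\Z_{4\ell}\oplus\Z_\ell$. There are $m-1$ null vectors, which proves (1).

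\emph{The groups $T^*$ and $I^*$.} Here $G^{\ab}$ has odd order, and only $A_2$ can be active. If $m_2=0$, then $\pi_2Y_0=0$ and $\pi_3Y_0=H_3(G)=\Z_8$. If $m_2=1$, then $\pi_2Y_0=V_{A_2}$ and $H_3(Y_0)=0$, so $\pi_3Y_0=\Z_4$ by Lemma~\ref{lem:Q}. For $T^*$, each of the $m_3$ null vectors contributes $E_{A_3}=\Z_2\oplus V_{A_2}=\Z_2^{1+m_2}$. For $I^*$ we have $E_A=V/V_A$ for $A=A_3,A_5$. Restoring first the null vectors of $A_3$ and then those of $A_5$ contributes $m_3m_2+m_5(m_2+m_3)$ copies of $\Z_2$. This proves (2) and (4).

\emph{The group $O^*$.} Here $G^{\ab}=\Z_2$. The groups $A_2$ and $A_4$ map onto it, and $A_3$ maps to zero. There are four possibilities for $Y_0$.
\begin{itemize}
\item Only $A_4$ is active. Then $t_{A_4}$ has order eight, $\pi_2Y_0=0$, and $\pi_3Y_0=H_3(Y_0)=0$, because $[G:N_{A_4}]=3$.
\item Only $A_2$ is active. Then $\pi_2Y_0=0$ and $\pi_3Y_0=H_3(Y_0)=\Z_2$, because $[G:N_{A_2}]=6$.
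\item Both are active, and $t_{A_4}$ has order eight. Then $\pi_2Y_0\cong V_{A_2}$ and $H_3(Y_0)=0$, so $\pi_3Y_0=\Z_4$ by Lemma~\ref{lem:Q}.
\item Both are active, and $t_{A_4}=i$. Then $\pi_2Y_0=V_{A_4}$. The map $H_3(N_{A_4})\to H_3(G)$ is an isomorphism at $2$, and we may take $N_{A_2}=\langle i,e^{\pi i/4}j\rangle\subset N_{A_4}$. So \eqref{eq:MV} and Lemma~\ref{lem:K} give $H_3(Y_0)=\Z_2^2$, and Lemma~\ref{lem:Q} gives $\pi_3Y_0=\Z_8\oplus\Z_2$.
\end{itemize}
Null vectors of $A_4$ occur only in the first and third cases. There are $m_4-1$ of them, and $E_{A_4}$ is $A_4/\langle t_{A_4}\rangle=0$ in the first case and $A_4/\langle t_{A_4}^2\rangle=\Z_2$ in the third. This accounts for $B$. Finally, each of the $m_3$ null vectors of $A_3$ contributes
\[
E_{A_3}=\ker(V_{A_2}\oplus V_{A_4}\to G^{\ab})=\Z_2^{m_2+m_4-1},
\]
which proves (3).
\end{proof}

\section{Discussion}

Theorems~\ref{thm:complete} and~\ref{thm:SU2} classify vortex links, up to reconnections and strand crossings, in every medium with order parameter space $\SU(2)/G$ for a finite group $G$. They also answer a concrete question of \cite{RAM}. There, the links colored by the elements of order six in $T^*$ are shown to be generated by a trefoil and a figure-eight knot, which differ by a Solomon link. The invariants of that paper do not separate the two knots. Since $\Z_8\oplus\Z_2$ is not cyclic, the knots are inequivalent and the Solomon link is protected.

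The whole color set matters in these results. Contrary to a remark in Section~4 of the preprint version of \cite{ARM}, the tricoloring of the trefoil lifts to $\Dic_3$, by $x\mapsto a^{2x}j$. The lift is protected, by the proof of Theorem~\ref{thm:exist}. It decays once a distant loop of color $a$ is added, since then $k=1$ in Theorem~\ref{thm:SU2}(1). This agrees with the vanishing of $\Prot(\Dic_3)$ found in \cite{ZA}.

Two questions remain open. First, we do not know whether every infinite non-Abelian group supports a protected link. Second, Theorem~\ref{thm:complete} gives a homological criterion for the existence of protected knots, but we know no purely group-theoretic one. Nilpotent groups support none, since nilpotent quotients of knot groups are cyclic. The converse fails for the non-Abelian group $G=C_7\rtimes C_3$. A knot with non-Abelian image in $G$ has as its color set $S$ the elements of order three. As $H_2(G)=0$, we get $\Gamma(S)=G\times_{C_3}\Z=C_7\rtimes\Z$ and $N_s=\langle s\rangle$. The generator of $\Z$ acts nontrivially on $H_3(C_7)$, so $H_3(\Gamma(S))=0$, and \eqref{eq:exact} gives $\Prot(S)=0$. This group thus supports infinitely many inequivalent protected links and no protected knot.

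\end{document}
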